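# Space-Efficient Language Generation with a Single Counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flammarion, Pabbaraju, Papazov, Stouras and Svensson (2026) proved that $\mathrm{poly}(s,k)$ bits of memory suffice to generate in the limit from the languages of $s$-state DFAs over $k$ letters. Their learner eventually stops hallucinating and misses only $O(k^{2s-2})$ target strings. Their proof builds a partial order on automata and sorts it topologically by a Savitch-style recursion. We give a short, self-contained proof that needs neither the order nor the sort. Our learner increments one counter, and its convergence follows from the pumping lemma and a comparison of two finite sets. We also prove the accompanying memory lower bound by a single application of the pigeonhole principle. As by-products, the update time becomes polynomial and the generation gap improves to $O(k^{s-2})$, which is optimal up to a polynomial factor.

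**Keywords:** Language Generation in the Limit, Finite Automata, Streaming Algorithms

## 1 Introduction

A language model learns to produce valid text from valid examples alone, and it does so with a fixed amount of memory. How much of a language can be learned under both restrictions? For regular languages, this question has an elementary answer.

**Identification and Generation in the Limit.** In the model of Gold (1967), an adversary lists the strings of an unknown language, and the learner must eventually name that language. Angluin (1980) characterized when this is possible. Kleinberg and Mullainathan (2024) asked only that the learner eventually produce new valid strings, and showed that every countable collection then becomes learnable. These results let the learner consult all past examples.

**Space-Efficient Generation.** Flammarion et al. (2026) restricted the learner to $\mathrm{poly}(s,k)$ bits and the target to the languages of $s$-state DFAs over $k$ letters. Their learner walks along a list of automata and advances whenever the current automaton rejects an example. Most of their proof concerns the list. They compare automata by the sizes of the two set differences, prove that this relation is transitive, and show how to decide it. They then sort the exponentially many automata in polynomial space by computing longest chains with the recursion of Savitch (1970). The walk stops at a finite variant of the target, and a length bound of Gawrychowski et al. (2011) confines its errors to short strings.

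In concurrent work, Kleinberg et al. (2026) showed that any finite collection can be learned up to finitely many errors by a learner that remembers only its last guess. That statement does not bound the space needed to compute the next guess.

**Overview and Contributions.** We keep the outline of Flammarion et al.: advance on a rejection, and discard short strings. The simplification is that nothing needs to be sorted. We cycle through the automata in the order of their encodings. During pass number $c$, we also abandon any automaton that accepts more than $c$ strings with length in $[s^2,2s^2)$. This test replaces the partial order, its transitivity proof, its decision procedure and the recursion. We also reprove the length bound by a brief dimension count, so the argument imports no lemma.

Bordais and Neider (2025) previously replaced language inclusion by a word count. They count accepted strings of length at most $2s-2$ to find an inclusion-minimal DFA for a stored sample. Our learner cannot store the sample, so it needs a count that respects inclusion *up to finitely many exceptions*. Counting only longer strings achieves this.

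**Roadmap.** Section 2 states the model and the results. Sections 3 and 4 prove the upper and lower bounds, and Section 5 concludes. Appendix A contains the improved gap, on which nothing else depends.

## 2 Framework and Main Results

Fix an alphabet $\Sigma$ of size $k$. All DFAs have total transition functions, and $L(A)$ is the language accepted by $A$. Let $\mathcal C_{s,k}$ be the collection of languages accepted by DFAs with at most $s$ states. An *enumeration* of $K$ is an infinite sequence $w_1,w_2,\dots$, possibly with repetitions, whose set of terms is $K$.

A *learner* $\mathcal A$ is a deterministic algorithm that knows $s$ and $k$. It reads an enumeration symbol by symbol, with delimiters between strings, and outputs a DFA $\mathcal A(t)$ after $w_t$. A learner with $m$ bits of memory has at most $2^m$ configurations and no other access to the past.

**Definition 1 (Generation Gap).** A learner $\mathcal A$ *generates in the limit from $\mathcal C_{s,k}$ with gap $\Delta$* if, for every $K\in\mathcal C_{s,k}$, every enumeration of $K$ and all sufficiently large $t$,
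$$L(\mathcal A(t))\subseteq K\qquad\text{and}\qquad |K\setminus L(\mathcal A(t))|\le\Delta .$$
It is *space-efficient* if it uses $\mathrm{poly}(s,k)$ bits of memory, work space included.

The following is the main theorem of Flammarion et al. (2026), with a time bound added.

**Theorem 2 (Space-Efficient Generation).** *Some space-efficient learner generates in the limit from $\mathcal C_{s,k}$ with gap $2k^{2s-2}$. Its output converges to a DFA that accepts every target string of length at least $2s-1$. The learner spends $\mathrm{poly}(s,k)$ time per input symbol.*

The same authors showed that a gap of $k^{(1-\varepsilon)s}$ requires $k^{\Omega(\varepsilon s)}$ bits, even when hallucinations are allowed and counted as errors. We prove this in the following form.

**Theorem 3 (Memory versus Error).** *Let $s,k\ge2$ and $m,\Delta\ge1$. Suppose that a learner with $m$ bits of memory satisfies $|L(\mathcal A(t))\triangle K|\le\Delta$ for every $K\in\mathcal C_{s,k}$, every enumeration of $K$ and all sufficiently large $t$. Then $m\Delta\ge k^{s-3}/2$. In particular, for $0<\varepsilon\le1$, error at most $k^{(1-\varepsilon)s}$ requires $m\ge k^{\varepsilon s-3}/2$.*

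The exponents in these two theorems differ by a factor of two. One more counting step removes that factor.

**Theorem 4 (Near-Optimal Gap).** *Theorem 2 holds with length threshold $s-1$ in place of $2s-1$, and with gap $2k^{s-2}$.*

## 3 Upper Bounds

We first construct a learner that settles on a language differing from the target in finitely many strings. We then show that all of those strings are short.

### 3.1 A window that detects finiteness

Define the *window* $W$ and the *score* of a language $L$ by
$$W=\{w\in\Sigma^*: s^2\le |w|<2s^2\},\qquad \operatorname{score}(L)=|L\cap W| .$$
The window comes from the classical finiteness test for automata (Rabin and Scott, 1959).

**Lemma 5 (Window Test).** *Let $K,L\in\mathcal C_{s,k}$, and let $X$ be $K\setminus L$ or $K\triangle L$. Then $X$ is finite if and only if $X\cap W=\emptyset$.*

*Proof.* A product DFA with at most $s^2$ states accepts $X$. Its run on any string of length at least $s^2$ contains a loop of length between $1$ and $s^2$. If $X$ meets $W$, repeating such a loop shows that $X$ is infinite. If $X$ is infinite, take a shortest $w\in X$ with $|w|\ge s^2$. Deleting the loop leaves a string of $X$, which has length less than $s^2$ by minimality. Hence $|w|<2s^2$. ∎

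### 3.2 The counter algorithm

Let $A_0,\dots,A_{N-1}$, where $N=2^s s^{ks}$, be the DFAs with states $1,\dots,s$ and initial state $1$. The digits of the index $i$ spell out the accepting set and transition table of $A_i$. Unreachable states are allowed, so the languages $L(A_i)$ are exactly the members of $\mathcal C_{s,k}$.

> **Counter Algorithm.** Keep an integer $n$, initially $0$. To process $w_t$, write $n=cN+i$ with $0\le i<N$.
>
> 1. Run $A_i$ on $w_t$ as its symbols arrive.
> 2. Output a DFA for $L(A_i)\cap\Sigma^{\ge 2s-1}$.
> 3. If $A_i$ rejected $w_t$ or $\operatorname{score}(L(A_i))>c$, increase $n$ by one.

**Proposition 6 (Convergence to a Finite Variant).** *On any enumeration of $K\in\mathcal C_{s,k}$, the counter stays below $(|W|+1)N$ and is eventually constant. If its final value is $cN+i$, then $K\triangle L(A_i)$ is finite.*

*Proof.* Let $K=L(A_{i^\star})$ and $n^\star=\operatorname{score}(K)\,N+i^\star<(|W|+1)N$. Neither condition in Step 3 can hold when $n=n^\star$. The counter therefore stops at some value $cN+i\le n^\star$. Put $L=L(A_i)$. Since the counter no longer moves,
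$$|L\cap W|\le c\le |K\cap W| .$$
For the same reason, $L$ contains every example from some time on. Every string of $K$ occurs in the enumeration, so $K\setminus L$ is finite. Lemma 5 now gives $K\cap W\subseteq L\cap W$, and the displayed inequality forces equality. Thus $K\triangle L$ misses $W$, and it is finite by Lemma 5. ∎

### 3.3 Finite differences are short

The *residual* of a language $L$ by a string $u$ is $u^{-1}L=\{v:uv\in L\}$. It depends only on the state that $u$ reaches in a DFA for $L$. Hence a language in $\mathcal C_{s,k}$ has at most $s$ residuals.

The bound $2s-2$ below follows from Gawrychowski et al. (2011), who argue through a chain of equivalence relations on states. We count dimensions instead, in the spirit of the classical equivalence bounds for weighted and probabilistic automata (Schützenberger, 1961; Tzeng, 1992).

**Lemma 7 (Length Bound).** *Let $K,L\in\mathcal C_{s,k}$, and suppose that $K\triangle L$ has a longest string $w$. For any nonempty finite family $\mathcal R$ of languages, at most $|\mathcal R|-1$ prefixes $u$ of $w$ satisfy $u^{-1}K,\,u^{-1}L\in\mathcal R$. In particular, $|w|\le 2s-2$.*

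*Proof.* Languages form a vector space over $\mathbb F_2$ with addition $\triangle$. For each prefix $u$ of $w$, the maximum length of a string in
$$D_u=u^{-1}K\,\triangle\,u^{-1}L=u^{-1}(K\triangle L)$$
is exactly $|w|-|u|$. These lengths are distinct, so the $D_u$ are linearly independent: in a nonempty sum, a longest string cannot cancel.

Fix $R_0\in\mathcal R$. Every sum of two members of $\mathcal R$ lies in the span of the $|\mathcal R|-1$ vectors $R\triangle R_0$ with $R\in\mathcal R\setminus\{R_0\}$. This proves the first claim. Taking $\mathcal R$ to consist of all residuals of $K$ and all residuals of $L$ gives $|w|+1\le 2s-1$. ∎

### 3.4 Proof of Theorem 2

**Correctness.** By Proposition 6, the learner settles on an automaton $A_i$ with $K\triangle L(A_i)$ finite. By Lemma 7, the two languages agree on $\Sigma^{\ge2s-1}$. The output therefore converges to a DFA for $K\cap\Sigma^{\ge2s-1}$. For $k\ge2$, it misses at most $\sum_{j=0}^{2s-2}k^j\le 2k^{2s-2}$ strings of $K$.

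**Resources.** Since $|W|\le s^2k^{2s^2}$, the counter has $\mathrm{poly}(s,k)$ bits. Step 1 tracks one state of $A_i$. Step 2 outputs the product of $A_i$ with the $2s$-state DFA that counts length up to $2s-1$.

For Step 3, let $\delta$ and $F$ be the transition function and accepting set of $A_i$. Let $a_j(q)$ be the number of strings of length $j$ that lead to state $q$. Then $a_0$ is the indicator of the initial state, and
$$a_{j+1}(q)=\sum_{(p,\sigma):\,\delta(p,\sigma)=q}a_j(p),\qquad \operatorname{score}(L(A_i))=\sum_{j=s^2}^{2s^2-1}\ \sum_{q\in F}a_j(q).$$
This takes polynomially many additions of integers bounded by $s^2k^{2s^2}$. All three steps thus use polynomial time and space.

**The unary case.** For $k=1$, there are only $2s-1$ strings of length below $2s-1$. The learner keeps one bit for each, recording whether it has appeared. In the output automaton, the length component identifies each short string, and we let the corresponding bit decide its acceptance. The output then converges to a DFA for $K$, so the gap is zero. ∎

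For $k\ge2$, recording the short strings in the same way gives exact identification in exponential space, as Flammarion et al. observed.

## 4 Lower Bounds

Flammarion et al. (2026) reduce from the Index problem, using languages that omit one block of strings with a common prefix. We keep the blocks and apply the pigeonhole principle directly to the learner's memory. Comparing each such language with $\Sigma^*$ removes the need for a protocol or a decoder.

*Proof of Theorem 3.* Let $p$ be the least integer with $k^p>m$, so that $k^{p-1}\le m$. If $p>s-2$, then $m\ge k^{s-2}$ and we are done. Otherwise, put $\ell=s-2-p\ge0$.

**The targets.** For $u\in\Sigma^p$, let $K_u=\Sigma^*\setminus u\Sigma^\ell$. To accept $K_u$, use a path of $p+\ell+1$ states that reads $u$ and then $\ell$ arbitrary symbols. Send all other transitions to a sink, and make every state accepting except the last one on the path. This DFA has $s$ states, so both $K_u$ and $\Sigma^*$ belong to $\mathcal C_{s,k}$.

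**The collision.** For each $S\subseteq\Sigma^p$, start the learner afresh and feed it the strings of $S\Sigma^\ell$ in lexicographic order. There are $2^{k^p}>2^m$ choices of $S$, so two distinct sets $S$ and $T$ lead to the same configuration. After exchanging their names if necessary, pick $u\in S\setminus T$.

Continue both runs with the same enumeration of $K_u$. The run that began with $S$ now enumerates $\Sigma^*$, while the run that began with $T$ enumerates $K_u$. The two runs produce identical outputs along the continuation. The language $H$ of a sufficiently late output therefore satisfies
$$2\Delta\ \ge\ |H\triangle\Sigma^*|+|H\triangle K_u|\ \ge\ |\Sigma^*\triangle K_u|\ =\ k^{s-2-p}\ \ge\ k^{s-3}/m. \qquad ∎$$

## 5 Conclusion

Polynomial-space generation from $\mathcal C_{s,k}$ needs only a counter, a word count and a bound on the length of finite differences. For $k\ge2$, Theorems 3 and 4 show that the best gap achievable in polynomial space is $k^s$ up to $\mathrm{poly}(s,k)$ factors.

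Although each update is fast, the counter may advance exponentially many times. It would be interesting to know how few hypothesis changes a space-efficient learner can make.

## Appendix A. Deferred Proof of Theorem 4

We apply Lemma 7 to the residuals that the two languages share. The idea comes from Badr and Shipman (2007) and Badr et al. (2009), who showed that minimal DFAs of finitely different languages are isomorphic on the states reached by infinitely many strings.

**Lemma 8 (Sharp Length Bound).** *If $K,L\in\mathcal C_{s,k}$ and $K\triangle L$ has a longest string $w$, then $|w|\le s-2$.*

*Proof.* Let $\mathcal R$ be the family of languages that are residuals of both $K$ and $L$. This family is closed under taking residuals. It contains $x^{-1}K=x^{-1}L$ whenever $|x|>|w|$, so $1\le|\mathcal R|\le s$. Call a prefix $u$ of $w$ *good* if $u^{-1}K,\,u^{-1}L\in\mathcal R$, and *bad* otherwise. By Lemma 7, at most $|\mathcal R|-1$ prefixes are good.

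We claim that at most $s-|\mathcal R|$ prefixes are bad. If there are any, let $u$ be the longest, and assume by symmetry that $u^{-1}K\notin\mathcal R$. By closure, $x^{-1}K\notin\mathcal R$ for every prefix $x$ of $u$. These $|u|+1$ residuals are distinct. Indeed, if $x^{-1}K=(xy)^{-1}K$ with $y$ nonempty, then $x^{-1}K=(xy^r)^{-1}K$ for every $r$, and taking $r$ large puts $x^{-1}K$ in $\mathcal R$. Hence $|u|+1\le s-|\mathcal R|$. Every bad prefix is a prefix of $u$, so the claim follows.

Adding the two counts gives $|w|+1\le s-1$. ∎

*Proof of Theorem 4.* Replace $2s-1$ by $s-1$ in Step 2 of the algorithm, and use Lemma 8 in place of Lemma 7 in Section 3.4. For $k\ge2$, the gap is at most $\sum_{j=0}^{s-2}k^j\le2k^{s-2}$. For $k=1$, it is again zero. ∎

For $s,k\ge2$, the threshold $s-1$ cannot be lowered with fewer than $k^{s-2}$ bits. The collision in Section 4, with $p=s-2$ and $\ell=0$, gives a string $u$ of length $s-2$ and enumerations of $\Sigma^*$ and $\Sigma^*\setminus\{u\}$ with the same late outputs. A learner that stops hallucinating on the second enumeration must omit $u$ on the first.
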